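\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of the invariance principle for maps with
polynomial decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyran-Kami\'nska proved the central limit theorem and its functional
version for an ergodic map and an observable on which the iterates of
the transfer operator decay in $L^2$ like $n^{-\beta}$, $\beta>1/2$.
We give a short proof of this theorem and of her two more general
results. An algebraic identity expands the observable in a series of
coboundaries. The triangle inequality and the Borel--Cantelli lemma
then reduce the problem to the classical martingale case.
\end{abstract}

\section{Introduction}

Limit theorems for the Birkhoff sums of a chaotic map are often
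derived from the rate at which the iterates of its transfer operator
tend to zero. If this rate is summable in $L^2$, the method of Gordin
\cite{gordin} splits the observable into a martingale difference and
a coboundary. For maps with a neutral fixed point the rate is only
polynomial \cite{lsv,young} and need not be summable.
Tyran-Kami\'nska \cite{tyran} showed that any exponent larger than
$1/2$ is still enough. Our purpose is to simplify the proof of her
theorem.

Let $T$ be a measure preserving transformation of a probability space
$(Y,\B,\nu)$. We work in the real space $L^2=L^2(Y,\B,\nu)$, with norm
$\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. The
Koopman operator is $Uf=f\circ T$. The \emph{transfer operator}
$P=\mathcal{P}_{T,\nu}$ is its adjoint, so that
$\langle Pf,g\rangle=\langle f,Ug\rangle$. Put
\[
S_n=\sum_{j=0}^{n-1}U^j,\qquad V_n=\sum_{j=0}^{n-1}P^j,\qquad
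S_n^*f=\max_{0\le k\le n}|S_kf|,
\]
with $S_0=V_0=0$. Given $\sigma>0$, a function $h$ satisfies the
\emph{Central Limit Theorem} (CLT) if $S_nh/(\sigma\sqrt n)$ converges
in distribution to $N(0,1)$. It satisfies the \emph{Functional Central
Limit Theorem} (FCLT) if the processes
\[
\psi_n(t)=\frac{S_{[nt]}h}{\sigma\sqrt n},\qquad t\in[0,1],
\]
converge weakly in the Skorohod space $D[0,1]$ to a standard Brownian
motion $w$. Taking $t=1$ shows that the FCLT implies the CLT.

The main theorem of \cite{tyran} reads as follows.

\begin{theorem}\label{t:main}
Assume that $T$ is ergodic, that $h\in L^2$ has mean zero, and that
\begin{equation}\label{c:decay}
\|P^nh\|=O(n^{-\beta})\qquad\text{for some }\beta>\tfrac12 .
\end{equation}
Then $\sigma=\lim_{n\to\infty}\|S_nh\|/\sqrt n$ exists. If $\sigma>0$,
then $h$ satisfies the CLT and the FCLT.
\end{theorem}

In \cite{tyran} this is deduced from two more general results, which
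assume only bounds on $\|V_nh\|$. They are Theorems \ref{t:clt} and
\ref{t:fclt} below. Their original proofs use the resolvent estimates
of Maxwell and Woodroofe \cite{mw} and two theorems of Derriennic and
Lin \cite{dl} on fractional powers of $I-U$.

Two other routes are known, and both pass through maximal
inequalities. Peligrad and Utev \cite{pu} proved the FCLT under the
Maxwell--Woodroofe condition by means of an inequality obtained by
dyadic induction. Their method was developed further in \cite{puw,gp}
and adapted to non-invertible maps in \cite{mt}. Alternatively,
(\ref{c:decay}) implies Hannan's condition
\begin{equation}\label{c:hannan}
\sum_{k=0}^\infty\|P^kh-UP^{k+1}h\|<\infty .
\end{equation}
One can then expand $h$ in reversed martingale differences and apply
Doob's inequality to each of them; see \cite{mcleish,hannan,dmv}. This
is the shortest earlier route to Theorem \ref{t:main} that we know,
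but it does not reach the two general results (Section \ref{s:alt}).

Our proof covers all three theorems. It rests on the identity
\begin{equation}\label{e:id}
\frac{V_N}{N}-\frac{V_{2N}}{2N}
=\frac{(I-P^N)V_N}{2N}
=(I-P)\frac{V_N^2}{2N},
\end{equation}
which follows from $V_{2N}=(I+P^N)V_N$ and $I-P^N=(I-P)V_N$. Summing
it over $N=1,2,4,\dots$ expands $h$ in a series of functions of the
form $g-Pg$. Gordin's decomposition applies to each term, and every
estimate for the $N$th term involves only the number $\|V_Nh\|$.

Several ingredients have precedents. Cutting at dyadic scales is
standard in interpolation theory, and it is done for the resolvent in
\cite{mw}. The partial sums of the functions $g_N$ below are, up to a
shift of index, the averages of Wu and Woodroofe \cite{ww}. A bound
like (\ref{e:rate}) was derived from the Peligrad--Utev inequality in
\cite{mpp}. Our Borel--Cantelli step is a form of Rademacher--Menshov
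chaining, and its conclusion also follows from
\cite[Proposition 1(iii)]{wu}. What we have not found in earlier work
is the use of the factorization (\ref{e:id}).

Section \ref{s:pre} recalls the martingale case. Section \ref{s:main}
proves the three theorems and then, as a supplement, recovers the
ergodic case of the Peligrad--Utev theorem from the same series.
Section \ref{s:ex} gives two examples.

\section{Preliminaries}\label{s:pre}

The operator $U$ is an isometry, so $P$ is a contraction and $PU=I$.
If $Pm=0$, then
$\langle U^im,U^jm\rangle=\langle P^{j-i}m,m\rangle=0$ for $i<j$, and
therefore
\begin{equation}\label{e:orth}
\|S_nm\|=\sqrt n\,\|m\| .
\end{equation}
For $f\in L^2$ and every $c>0$, the integral of
$\max_{k\le n}(U^kf)^2$ is at most
$c^2+(n+1)\int_{\{|f|>c\}}f^2\,d\nu$. Hence
\begin{equation}\label{e:jump}
\Bigl\|\max_{0\le k\le n}|U^kf|\Bigr\|=o(\sqrt n).
\end{equation}

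The only limit theorem we import is the classical invariance principle
for martingales \cite[Theorem 23.1]{bill}. \emph{Let
$\xi_1,\xi_2,\dots$ be stationary and ergodic, with
$E(\xi_k\mid\xi_1,\dots,\xi_{k-1})=0$ and
$E\xi_1^2=\sigma^2\in(0,\infty)$. Then
$W_n(t)=(\xi_1+\dots+\xi_{[nt]})/(\sigma\sqrt n)$ converges weakly to
$w$ in $D[0,1]$.} As in every martingale approach to non-invertible
maps, it has to be read backwards in time.

\begin{theorem}\label{t:mart}
If $T$ is ergodic, $m\in L^2$, $Pm=0$ and $\sigma=\|m\|>0$, then $m$
satisfies the FCLT.
\end{theorem}

\begin{proof}
By the invariance of $\nu$ and Kolmogorov's extension theorem, there
is a stationary sequence $(\xi_k)$ such that $(\xi_1,\dots,\xi_n)$ has
the law of $(U^{n-1}m,\dots,Um,m)$ for every $n$. It is ergodic,
because ergodicity means that correlations of cylinder sets tend to
zero in the Ces\`aro sense, and reversal preserves this property. A
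bounded function of $Um,\dots,U^{k-1}m$ has the form $U\varphi$, and
$\langle m,U\varphi\rangle=0$. Thus
$E(\xi_k\mid\xi_1,\dots,\xi_{k-1})=0$, and $W_n$ converges to $w$.

By (\ref{e:jump}) we may replace $W_n$ and $\psi_n$ by their polygonal
interpolations at the points $k/n$. Then $\psi_n$ has the law of
$W_n(1)-W_n(1-\cdot)$. The map $x\mapsto x(1)-x(1-\cdot)$ is
continuous on $C[0,1]$ and preserves the Wiener measure, so $\psi_n$
converges to $w$.
\end{proof}

A perturbation that tends to zero in measure does not affect weak
limits \cite[Theorem 4.1]{bill}. So let $T$ be ergodic, $P\tilde h=0$
and $\sigma=\|\tilde h\|>0$. Then $h$ satisfies the CLT if
$S_n(h-\tilde h)/\sqrt n\to0$ in measure, and the FCLT if
$S_n^*(h-\tilde h)/\sqrt n\to0$ in measure.

\section{The main results}\label{s:main}

From now on $h\in L^2$ and $v_n=\|V_nh\|$. The letter $N$ always runs
through the powers of two $1,2,4,\dots$. Ergodicity is assumed only
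where stated.

\begin{theorem}\label{t:clt}
Assume the Maxwell--Woodroofe condition
\begin{equation}\label{c:mw}
\sum_{n=1}^\infty n^{-3/2}v_n<\infty .
\end{equation}
Then there is $\tilde h\in L^2$ with $P\tilde h=0$ such that
\begin{equation}\label{e:rate}
\|S_n(h-\tilde h)\|\le2\sum_Nv_N\min\bigl(1,\sqrt{n/N}\bigr)
=o(\sqrt n).
\end{equation}
Consequently $\|S_nh\|/\sqrt n\to\sigma=\|\tilde h\|$, and $h$
satisfies the CLT if $T$ is ergodic and $\sigma>0$.
\end{theorem}

\begin{proof}
First, $\sum_Nv_N/\sqrt N<\infty$. Indeed, $V_N=V_k+P^kV_{N-k}$ gives
$v_N\le v_k+v_{N-k}$. Averaging over $0\le k\le N$, we get
$v_N/\sqrt N\le2N^{-3/2}\sum_{k\le N}v_k$, and
$\sum_{N\ge k}N^{-3/2}\le2k^{-3/2}$.

Define
\[
g_N=\frac{V_N^2h}{2N},\qquad u_N=g_N-Pg_N,\qquad m_N=g_N-UPg_N .
\]
Then $Pm_N=0$. From $\|V_N\|\le N$ and the middle expression in
(\ref{e:id}) we obtain
\begin{equation}\label{e:gu}
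\|g_N\|\le\frac{v_N}{2},\qquad \|u_N\|\le\frac{v_N}{N}.
\end{equation}
Since $\langle g_N,UPg_N\rangle=\|Pg_N\|^2$, it follows that
\begin{equation}\label{e:m}
\|m_N\|^2=\|g_N\|^2-\|Pg_N\|^2
=\langle u_N,g_N+Pg_N\rangle\le\frac{v_N^2}{N}.
\end{equation}
By (\ref{e:id}) the series $\sum_Nu_N$ telescopes, and its sum is $h$
because $v_N/N\to0$. By (\ref{e:m}) the series $\tilde h=\sum_Nm_N$
converges in $L^2$, and $P\tilde h=0$.

Now $u_N-m_N=(U-I)Pg_N$, so
\begin{equation}\label{e:cob}
S_n(u_N-m_N)=U^nPg_N-Pg_N ,
\end{equation}
which has norm at most $v_N$. For $N>n$ we use (\ref{e:orth}) instead:
\[
\|S_n(u_N-m_N)\|\le n\|u_N\|+\sqrt n\,\|m_N\|\le2v_N\sqrt{n/N}.
\]
Summing over $N$ gives the inequality in (\ref{e:rate}). After
division by $\sqrt n$, the $N$th term of the sum in (\ref{e:rate})
tends to zero and is at most $v_N/\sqrt N$. The sum is therefore
$o(\sqrt n)$ by dominated convergence. The last assertions follow from
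(\ref{e:orth}) and Section \ref{s:pre}.
\end{proof}

When $v_n$ grows like a power, the error is also small along almost
every orbit.

\begin{theorem}\label{t:fclt}
Assume that $v_n=O(n^\alpha)$ for some $\alpha<\frac12$. Then Theorem
\ref{t:clt} applies, and moreover
\[
\frac{S_n^*(h-\tilde h)}{\sqrt n}\to0\qquad\nu\text{-a.e.}
\]
Consequently $h$ satisfies the FCLT if $T$ is ergodic and
$\sigma=\|\tilde h\|>0$.
\end{theorem}

\begin{proof}
We may suppose that $\alpha>0$. Put $r=h-\tilde h$. Summing two
geometric series in (\ref{e:rate}) gives $\|S_nr\|=O(n^\alpha)$. Fix
$\gamma\in(\alpha,\frac12)$ and $\varepsilon>0$. For $i\ge1$ let
\[
X_{N,i}=|S_Nr|\circ T^{(i-1)N}
\]
be the modulus of the sum of $r\circ T^j$ over the block
$(i-1)N\le j<iN$. It has the same law as $|S_Nr|$. Since
$\sum_{i\ge1}\nu(Z>i)\le\int Z\,d\nu$ for $Z\ge0$, we have
\[
\sum_N\sum_{i\ge1}\nu\bigl(X_{N,i}>\varepsilon N^\gamma\sqrt i\bigr)
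\le\sum_N\frac{\|S_Nr\|^2}{\varepsilon^2N^{2\gamma}}<\infty .
\]
By the Borel--Cantelli lemma, for almost every $y$ only finitely many
blocks satisfy $X_{N,i}(y)>\varepsilon N^\gamma\sqrt i$. Let $K(y)$ be
the sum of $X_{N,i}(y)$ over these blocks.

Let $k\le n$. The binary expansion of $k$, largest term first, cuts
$\{0,\dots,k-1\}$ into blocks of the above form. There is at most one
block of each length $N$, and its index satisfies $i\le n/N$. Hence
\[
S_n^*r(y)\le K(y)+\varepsilon\sqrt n\sum_NN^{\gamma-1/2}.
\]
The series converges. Divide by $\sqrt n$, let $n\to\infty$, and then
let $\varepsilon\to0$ along a sequence. The FCLT follows by Section
\ref{s:pre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may suppose that $\beta<1$. Then
$v_n\le\sum_{k<n}\|P^kh\|=O(n^{1-\beta})$, so Theorems \ref{t:clt} and
\ref{t:fclt} apply with $\alpha=1-\beta$.
\end{proof}

The results of \cite{tyran} stated above are now proved. We add that
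the same series gives the FCLT under (\ref{c:mw}) alone, with no
dyadic induction. For this we need one inequality. Up to the constant
and the direction of time, it is a special case of an inequality of
Dedecker and Rio \cite{dr}. We prove it directly, using the recursion
from Garsia's proof of the maximal ergodic theorem \cite{garsia}.

\begin{lemma}\label{l:max}
If $g\in L^2$ and $u=g-Pg$, then $\|S_n^*u\|^2\le8n\|g\|\,\|u\|$.
\end{lemma}

\begin{proof}
The functions $M_k=\max_{0\le j\le k}S_ju\ge0$ satisfy
$M_k=(u+UM_{k-1})^+$. Hence
\[
M_k^2=M_k(u+UM_{k-1})\le uM_k+\tfrac12M_k^2+\tfrac12(UM_{k-1})^2,
\]
and integration gives
\[
\|M_k\|^2-\|M_{k-1}\|^2\le2\langle u,M_k\rangle
=2\langle g,M_k-UM_k\rangle .
\]
We have $|M_k-UM_{k-1}|\le|u|$ and $|M_k-M_{k-1}|\le U^{k-1}|u|$, so
$\|M_k-UM_k\|\le2\|u\|$. Summing over $k$ yields
$\|M_n\|^2\le4n\|g\|\,\|u\|$. Add the same inequality for $-u$.
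\end{proof}

The next result is due to Peligrad and Utev \cite{pu} and, in this
form, to Gordin and Peligrad \cite{gp}; see also \cite{mt}.

\begin{theorem}\label{t:pu}
Under (\ref{c:mw}) we have $\|S_n^*(h-\tilde h)\|=o(\sqrt n)$.
Consequently $h$ satisfies the FCLT if $T$ is ergodic and
$\sigma=\|\tilde h\|>0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:max} to $u_N=g_N-Pg_N$ and to $m_N=m_N-Pm_N$. By
(\ref{e:gu}) and (\ref{e:m}),
\[
\frac{\|S_n^*(u_N-m_N)\|}{\sqrt n}\le(2+\sqrt8)\frac{v_N}{\sqrt N}.
\]
For fixed $N$ the left side tends to zero, by (\ref{e:cob}) and
(\ref{e:jump}). Since $S_n^*(h-\tilde h)\le\sum_NS_n^*(u_N-m_N)$,
dominated convergence finishes the proof.
\end{proof}

\section{Some examples}\label{s:ex}

\subsection{Maps with a neutral fixed point}

We recall an application from \cite{tyran}. For $0<\theta<\frac12$
consider the map of \cite{lsv}, given by
$T(y)=y(1+2^\theta y^\theta)$ on $[0,\frac12]$ and $T(y)=2y-1$ on
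$(\frac12,1]$. Let $\nu$ be its absolutely continuous invariant
probability measure, which is ergodic. For H\"older continuous $h$ of
mean zero, the estimates of Young \cite{young} give
$\|P^nh\|_1=O(n^{1-1/\theta})$. Since
$\|P^nh\|^2\le\|h\|_\infty\|P^nh\|_1$, condition (\ref{c:decay}) holds
with $\beta=\frac12(\frac1\theta-1)>\frac12$.

\subsection{An observable that fails Hannan's condition}\label{s:alt}

Let $T(y)=2y \bmod 1$ with Lebesgue measure, and let
$d=1_{[0,1/2)}-1_{[1/2,1)}$. Then $Pd=0$ and the functions $U^kd$ are
orthonormal. Put
\[
h=\sum_{k\ge0}a_kU^kd,\qquad a_k=\frac{(-1)^k}{k+1}.
\]
We have $P^kh-UP^{k+1}h=a_kd$, so (\ref{c:hannan}) fails. However,
\[
V_nh=\sum_{k\ge0}(a_k+\dots+a_{k+n-1})U^kd,\qquad
|a_k+\dots+a_{k+n-1}|\le|a_k| .
\]
Thus $v_n\le\|h\|$ and Theorem \ref{t:fclt} applies. A similar example
appears in \cite[Remark 7]{wu}, and the two types of condition are
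compared in \cite{durieu}.

\section{Conclusions}

The theorems above are known, and the contribution lies in their
proofs. The passage from the martingale case to Theorems
\ref{t:main}, \ref{t:clt} and \ref{t:fclt} uses the identity
(\ref{e:id}), elementary norm estimates and the Borel--Cantelli lemma.
It needs no resolvent, no fractional coboundaries, and neither Doob's
inequality nor that of Peligrad and Utev. With Lemma \ref{l:max} the
same decomposition also gives the FCLT under the Maxwell--Woodroofe
condition, which is optimal in the sense of \cite[Theorem 1.2]{pu}.

\end{document}
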